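\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newcommand{\dT}{d_{\mathrm{T}}}
\newcommand{\iT}{i_{\mathrm{T}}}
\newcommand{\Fm}{\mathcal{F}_{(m)}}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\pd}[2]{\frac{\partial #1}{\partial #2}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\zb}{\bar{z}}
\newcommand{\art}[6]{#1: #2 {\it #3\/} {\bf #4} (#5) #6}

\begin{document}

\title{The fundamental form of a homogeneous Lagrangian\\
as an integral over a simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We give a short proof of the theorem of Saunders and Crampin that the second
step of their recovery formula holds for a homogeneous Lagrangian of any order.
The proof represents the forms concerned by integrals over simplices. It treats
all the steps of the formula at once, and so also establishes their conjecture
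that, in any number of independent variables, the fundamental form is closed if
and only if the Lagrangian is null.
\\[1ex]
{\bf Keywords:} homogeneous Lagrangian, null Lagrangian, fundamental form,
homotopy operator\\[1ex]
{\bf MSC Classification:} 58E30, 58A20
\end{abstract}

\section{Introduction}

A variational problem on a fibred manifold is often studied by replacing the
Lagrangian with a Lepage equivalent, a form which defines the same action and
whose exterior derivative contains the Euler-Lagrange expressions. With several
independent variables there are many such forms. A construction of one is said
to have the \emph{closure property} if it yields a closed form exactly for the
null Lagrangians, those whose Euler-Lagrange expressions vanish identically.
Krupka~\cite{Krup} and Betounes~\cite{Bet} found such a construction for
Lagrangians of first order.

The same question arises for homogeneous problems, whose solutions are oriented
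$m$-dimensional submanifolds and whose Lagrangians are functions on a bundle of
$m$-frames~\cite{CS1}. Here the first-order case was settled by Crampin and
Saunders~\cite{CS2}, and the second-order case with $m=2$ by
Saunders~\cite{Sau2}. For a Lagrangian of any order, Saunders and
Crampin~\cite{SC} used a homotopy operator to define vector-valued forms
$\Theta_0, \ldots, \Theta_m$. The first is the Lagrangian, and the last is a
scalar $m$-form called the \emph{fundamental form}. They conjectured that
$\Theta_m$ has the closure property, and reduced this to the \emph{recovery
formula}
\[
\Theta_q = \frac{1}{m-q} \, \iT \Theta_{q+1} \, , \qquad 0 \leq q \leq m-1 \, ,
\]
in which $\iT$ is contraction with the total derivatives. The step $q=0$ is
easy. Their main result~\cite[Theorem~5.3]{SC} is the step $q=1$, for every
order and every $m \geq 2$, and it gives the conjecture when $m=2$. Its proof
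takes from~\cite{CS1} a formula for the Lie derivatives of the Hilbert forms,
rearranges several multi-index series, and ends by evaluating two triple sums of
factorials.

We know of no other proof of that theorem, and of no treatment of the steps
$q \geq 2$ for higher-order Lagrangians. On fibred manifolds, higher-order Lepage
equivalents with the closure property have since been constructed by Voicu,
Garoiu and Vasian~\cite{VGV}, by Urban and Voln\'{a}~\cite{UV} for a class of
second-order Lagrangians, and by Saunders~\cite{SauLep}, who also iterates a
homotopy operator. In that setting, however, the Lagrangian is one of the
summands of the form, so the problem of recovering it does not arise.

The proof given here starts from a closed expression for $\Theta_q$. We encode
the forms built from the Lagrangian by power series, which we call symbols, and
show that the symbol of $\Theta_q$ is the integral of an exponential over a
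$q$-simplex. The reason is that the homotopy operator acts on such integrals by
forming a cone. The recovery formula then says that the barycentric coordinates
of a simplex add up to $1$. The argument is the same for every $q$, it uses no
result of~\cite{CS1} or~\cite{SC}, and the only series to be summed is the
exponential series.

The ingredients have precedents elsewhere. Our symbols are a variant of the
transform of Gel'fand and Dikii~\cite{GD}; see~\cite{Olv} for its use in the
calculus of variations. The shape of the expression for $\Theta_q$ was suggested
by the representation of a flux as an integral along a segment, which goes back
to Irving and Kirkwood~\cite{IK} and Noll~\cite{Noll}. The fact that iterated
cone homotopies produce integrals over simplices is familiar from Dupont's
work~\cite{Dup}; see also~\cite{Get}.

Section~2 fixes the notation, and Section~3 recalls how the closure property
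follows from the recovery formula. Section~4 sets up the symbols. The main
theorem is proved in Section~5, and Section~6 discusses some by-products.

\section{Homogeneous Lagrangians and vector-valued forms}

Let $E$ be a smooth manifold, and let $\Fm^k E$ be the bundle of $k$-jets at zero
of local immersions of $\R^m$ in $E$. A chart $(u^\alpha)$ on $E$ gives
coordinates $(u^\alpha_I)$, where $I$ is a multi-index with $|I| \leq k$. We
identify each form with its pull-backs to the frame bundles of higher order.

The contraction $i_j$ with the total derivative $\mathrm{T}_j$, and the vertical
endomorphism $S^j$, act on forms as derivations of degrees $-1$ and $0$
respectively. Both vanish on functions, and\footnote{The factor $I(j)$ is as
in~\cite{SauHom}. It is missing from the coordinate formula displayed in the
preprint of~\cite{SC}, but is presupposed by the commutation relations used
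there.}
\[
i_j \, du^\alpha_I = u^\alpha_{I+1_j} \, , \qquad
S^j du^\alpha_I = I(j) \, du^\alpha_{I-1_j} \, .
\]
Put $d_j = i_j d + d i_j$. A derivation is determined by its values on the
$u^\alpha_I$ and the $du^\alpha_I$. Checking on these, we find that the $d_j$
commute with each other, with $d$ and with the contractions; that the $S^j$
commute with each other; and that
\begin{equation}
S^i d_j - d_j S^i = r \, \delta^i_j \qquad \text{on $r$-forms.} \label{weyl}
\end{equation}
We write $d_J$ and $S^J$ for the iterated operators.

A Lagrangian of order $k$ is a function $L$ on $\Fm^k E$. Its derivative along
the fundamental vector field $S^I(\mathrm{T}_j)$ is $i_j S^I dL$, and $L$ is
\emph{homogeneous} if
\begin{equation}
i_j S^i dL = \delta^i_j L \, , \qquad
i_j S^I dL = 0 \quad \text{for } |I| \geq 2 \, . \label{hom}
\end{equation}

Let $(e_j)$ be the standard basis of $\R^m$, let $(dt^j)$ be the dual basis, and
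put $d^m t = dt^1 \wedge \cdots \wedge dt^m$. Write $\Omega^{r,s}$ for the space
of $r$-forms with values in $\bigwedge^s \R^{m*}$. On an element
$\phi \otimes \eta$ the operators above act on $\phi$, whereas the interior
product $v \hook {}$ with $v \in \R^m$ acts on $\eta$. Summing over $j$, we put
\[
\dT (\phi \otimes \eta) = d_j \phi \otimes (dt^j \wedge \eta) \, , \qquad
\iT (\phi \otimes \eta) = i_j \phi \otimes (dt^j \wedge \eta) \, ,
\]
so that $\dT = d\iT + \iT d$, $d\dT = \dT d$ and $\iT\dT = -\dT\iT$. For
$r \geq 1$ the operator $P : \Omega^{r,s} \to \Omega^{r,s-1}$ is defined by
\begin{equation}
P(\phi \otimes \eta) = \sum_J
\frac{(-1)^{|J|} (m-s)! \, |J|!}{r^{|J|+1} (m-s+|J|+1)! \, J!} \,
d_J S^{J+1_j} \phi \otimes (e_j \hook \eta) \, , \label{P}
\end{equation}
where for each $\phi$ only finitely many terms are non-zero. Saunders
proved~\cite[Section~4]{SauHom} that
\begin{equation}
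\dT P + P \dT = \mathrm{id} \qquad
\text{on $\Omega^{r,s}$ for $r \geq 1$ and $0 \leq s \leq m-1$.} \label{htpy}
\end{equation}
This is the only result we quote. It serves to show that a null Lagrangian has a
closed fundamental form, and is not needed for the recovery formula.

\section{The fundamental form and the closure property}

Following~\cite{SC}, put
\[
\Theta_0 = L \otimes d^m t \, , \qquad
\Theta_{q+1} = P d\Theta_q \quad (0 \leq q \leq m) \, .
\]
Thus $\Theta_q \in \Omega^{q,m-q}$ and $\Theta_{m+1} = 0$. The components of
$\Theta_1$ are the Hilbert forms of $L$, and $\Theta_m$ is its fundamental form.
The Euler-Lagrange form $\varepsilon$ is given by
$\varepsilon \otimes d^m t = d\Theta_0 - \dT\Theta_1$, and $L$ is \emph{null} if
$\varepsilon = 0$.

The next lemma is the reduction made in~\cite[Section~3]{SC}. We include the
argument for completeness.

\textbf{Lemma 3.1}\\
\textit{Suppose that $\iT\Theta_{q+1} = (m-q)\Theta_q$ for $0 \leq q \leq m-1$.
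Then $L$ is null if and only if $d\Theta_m = 0$.}

\textbf{Proof}\\
The hypothesis also holds, trivially, for $q=m$. Put
$R_q = d\Theta_q - \dT\Theta_{q+1}$, so that $R_0 = \varepsilon \otimes d^m t$
and $R_m = d\Theta_m$. For $q<m$, formula~(\ref{htpy}) gives
\[
R_{q+1} = P \dT d\Theta_{q+1} = - P dR_q \, ,
\]
while the hypothesis gives
\[
\iT R_{q+1} = \dT\Theta_{q+1} - d\iT\Theta_{q+1} + \dT\iT\Theta_{q+2}
= -(m-q) R_q \, .
\]
So $R_q$ vanishes if and only if $R_{q+1}$ does. \qed

\section{Some results on symbols}

The recovery formula is a local statement, so we work over a fixed chart of $E$.
For a polynomial $f(z)$ on $\R^m$, let $f(S) = f(S^1, \ldots, S^m)$ act on
1-forms. Let $D_f$ be the derivation of degree $1$ given by
\[
D_f h = f(S) \, dh \quad \text{for functions $h$} \, , \qquad
D_f \, du^\alpha_I = 0 \, .
\]
In particular $D_1 = d$. For a fixed index $j$ we write
\[
f' = \pd{f}{z^j} \, , \qquad X_f = i_j D_f + D_f i_j \, .
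\]
In this notation the homogeneity condition~(\ref{hom}) reads
\begin{equation}
X_f L = f'(0) \, L \qquad \text{whenever } f(0) = 0 \, . \label{hom2}
\end{equation}

\textbf{Lemma 4.1}
\[
D_f D_g + D_g D_f = 0 \, , \qquad
[S^j, D_f] = D_{z^j f} \, , \qquad
[X_f, D_g] = D_{f'g - fg'} \, .
\]
\textbf{Proof}\\
These are identities between derivations. If $\beta$ is a 1-form with constant
coefficients then $D_f \beta = 0$, and both $S^j \beta$ and
$X_f \beta = D_f i_j \beta = f(S) d_j \beta$ again have constant coefficients. So
both sides of each identity vanish on $du^\alpha_I$. On $u^\alpha_I$ the first
two identities are immediate. For the third,
\[
[X_f, D_g] \, u^\alpha_I
= \bigl( f(S) \, d_j \, g(S) - g(S) \, d_j \, f(S) \bigr) du^\alpha_I
= (f'g - fg')(S) \, du^\alpha_I \, ,
\]
because $f(S) d_j = d_j f(S) + f'(S)$ on 1-forms, by~(\ref{weyl}). \qed

An \emph{$r$-symbol} is a formal power series $F$ in the vector variables
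$z_1, \ldots, z_r \in \R^m$, whose coefficients are polynomials in
$\xi \in \R^{m*}$ with values in $\bigwedge \R^{m*}$. We associate with $F$ a
vector-valued $r$-form $\langle F \rangle_r$ by applying, term by term, the rule
\[
\bigl\langle \xi^J f_1(z_1) \cdots f_r(z_r) \, \eta \bigr\rangle_r
= \frac{1}{r!} \, d_J D_{f_1} \cdots D_{f_r} L \otimes \eta \, .
\]
The $D_f$ do not raise the order of a form, so a monomial of degree greater than
$k$ in some $z_a$ contributes zero. Only finitely many terms of $F$ therefore
matter.

By the first identity of Lemma~4.1, interchanging two of the variables $z_a$ in
$F$ changes the sign of $\langle F \rangle_r$. We also have
\begin{equation}
\begin{aligned}
d \, \langle F(z_1, \ldots, z_r) \rangle_r
& = (r+1) \, \langle F(z_2, \ldots, z_{r+1}) \rangle_{r+1} \, , \\
d_j \langle F \rangle_r & = \langle \xi_j F \rangle_r \, , \\
\frac{1}{r} \, S^j \langle F \rangle_r
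& = \Bigl\langle \zb^j F + \pd{F}{\xi_j} \Bigr\rangle_r \, , \qquad
\text{where } \zb = \frac{z_1 + \cdots + z_r}{r} \, .
\end{aligned}
\label{rules}
\end{equation}
The first two rules follow from the definition. For the third, move $S^j$ past
$d_J$ using~(\ref{weyl}), and then past each $D_{f_a}$ using Lemma~4.1, until it
annihilates $L$.

There is also a rule for contractions, and this is the one place where
homogeneity is used. From now on we put $z_0 = 0$.

\textbf{Lemma 4.2}\\
\textit{Let $L$ be homogeneous, and let $F$ be a $(q+1)$-symbol which is
skew-symmetric in its $q+1$ vector arguments and vanishes when any one of them is
zero. Then}
\[
i_j \langle F \rangle_{q+1} = \Bigl\langle \, \sum_{b=0}^q
\pd{}{z^j} F(z, z_1, \ldots, z_q) \Big|_{z = z_b} \Bigr\rangle_q \, .
\]
\textbf{Proof}\\
Put $r = q+1$, and let $f_1, \ldots, f_r$ be polynomials vanishing at zero. As
$i_j L = 0$,
\[
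i_j D_{f_1} \cdots D_{f_r} L
= \sum_{a=1}^r (-1)^{a-1} D_{f_1} \cdots X_{f_a} \cdots D_{f_r} L \, ,
\]
with $X_{f_a}$ standing in the place of $D_{f_a}$. For $b \neq a$, let $M_{ab}$
be the form obtained from $D_{f_1} \cdots D_{f_r} L$ by deleting $D_{f_a}$ and
then replacing $f_b$ by $f_a' f_b$ or, if $b=0$, multiplying by $f_a'(0)$. Moving
$X_{f_a}$ to the right by Lemma~4.1 and using~(\ref{hom2}), we get
\[
D_{f_1} \cdots X_{f_a} \cdots D_{f_r} L
= M_{a0} + \sum_{b>a} \bigl( M_{ab} + (-1)^{b-a} M_{ba} \bigr) \, .
\]
The last sign comes from carrying $-D_{f_a f_b'}$ from place $b$ to place $a$,
across $b-a-1$ anticommuting factors. Hence
\[
i_j D_{f_1} \cdots D_{f_r} L = \sum_{a=1}^r (-1)^{a-1} \sum_{b \neq a} M_{ab} \, ,
\]
where $b$ runs from $0$ to $r$. For $F = f_1(z_1) \cdots f_r(z_r)$ this says that
\[
i_j \langle F \rangle_r = \frac{1}{r} \sum_{a=1}^r (-1)^{a-1}
\Bigl\langle \, \sum_{b \neq a} \pd{F}{z_a^j} \Big|_{z_a = z_b} \Bigr\rangle_q \, ,
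\]
the surviving variables in each term being renumbered in order. Since $i_j$
commutes with $d_J$, the same formula holds by linearity for every symbol which
vanishes whenever one of its arguments does. If the symbol is skew-symmetric then
each of the $r$ terms equals the first. \qed

We now introduce the symbols which will represent the forms $\Theta_q$. Let
$\Sigma_q$ be the simplex of points $(\lambda_1, \ldots, \lambda_q)$ with all
$\lambda_a \geq 0$ and with
$\lambda_0 = 1 - \lambda_1 - \cdots - \lambda_q \geq 0$. Put
\begin{align*}
\omega(z_1, \ldots, z_q)
& = z_1 \hook \bigl( z_2 \hook \cdots (z_q \hook d^m t) \bigr) \, , \\
\sigma(z_1, \ldots, z_q)
& = \Bigl( \int_{\Sigma_q}
e^{-\xi \cdot (\lambda_1 z_1 + \cdots + \lambda_q z_q)} \, d\lambda \Bigr) \,
\omega(z_1, \ldots, z_q) \, ,
\end{align*}
with $\sigma = \omega = d^m t$ when $q=0$. The Taylor series of $\sigma$ in the
$z_a$ is a $q$-symbol. Like $\omega$, it is skew-symmetric and vanishes when any
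argument is zero.

\textbf{Lemma 4.3}
\begin{align}
\sum_{a=1}^r \sigma(z_1, \ldots, z_{a-1}, \zb, z_{a+1}, \ldots, z_r)
& = \sigma(z_1, \ldots, z_r) \, , \label{subdiv} \\
\sum_{b=0}^q \pd{}{z^j} \sigma(z, z_1, \ldots, z_q) \Big|_{z = z_b}
& = e_j \hook \sigma(z_1, \ldots, z_q) \, . \label{bary}
\end{align}
\textbf{Proof}\\
The first identity is the subdivision of a simplex at the centre of a face. Cut
$\Sigma_r$ into $r$ pieces according to which of $\lambda_1, \ldots, \lambda_r$
is least. On the piece where $\lambda_a$ is least, put $\mu_a = r\lambda_a$ and
$\mu_b = \lambda_b - \lambda_a$ for the other $b \geq 1$. This maps the piece
onto $\Sigma_r$, with $d\lambda = d\mu / r$ and
$\sum_b \lambda_b z_b = \mu_a \zb + \sum_{b \neq a} \mu_b z_b$. Replacing $z_a$
by $\zb$ divides $\omega$ by $r$, so the piece contributes the $a$-th term on the
left of~(\ref{subdiv}).

For the second identity, the factor $\omega(z, z_1, \ldots, z_q)$ vanishes at
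$z = z_b$. Only this factor need therefore be differentiated, and it gives
$e_j \hook \omega(z_1, \ldots, z_q)$. When $z = z_b$, the integrand on
$\Sigma_{q+1}$ depends on the barycentric coordinates attached to $z$ and to
$z_b$ only through their sum. Calling this sum $\lambda_b$, and integrating the
coordinate attached to $z$ from $0$ to $\lambda_b$, we reduce the integral to
\[
\int_{\Sigma_q} \lambda_b \,
e^{-\xi \cdot (\lambda_1 z_1 + \cdots + \lambda_q z_q)} \, d\lambda \, .
\]
Now~(\ref{bary}) follows from $\lambda_0 + \cdots + \lambda_q = 1$. \qed

\section{Proof of the recovery formula}

We first identify the symbol of $\Theta_q$. This does not require homogeneity.

\textbf{Theorem 5.1}
\[
\Theta_q = \langle \sigma(z_1, \ldots, z_q) \rangle_q \, , \qquad
0 \leq q \leq m \, .
\]
\textbf{Proof}\\
For $q=0$ this is the definition. Suppose it holds for some $q<m$, and put
$r = q+1$. By~(\ref{rules}),
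\[
d\Theta_q = r \, \Bigl\langle \int_{\Sigma_q} e^{-\xi \cdot w} \, d\lambda \;
\omega(z_2, \ldots, z_r) \Bigr\rangle_r \, , \qquad
w = \lambda_1 z_2 + \cdots + \lambda_q z_r \, .
\]
We apply~(\ref{P}) with $m-s = q$, writing its coefficients by means of the beta
integral
\[
\frac{q! \, |J|!}{(q+|J|+1)!} = \int_0^1 (1-\mu)^q \mu^{|J|} \, d\mu \, .
\]
By~(\ref{rules}), each factor $S^i/r$ multiplies the integrand by $(\zb - w)^i$,
after which $d_J$ multiplies it by $\xi^J$. The sum over $J$ thus produces the
factor
\[
\sum_J \frac{(-\mu)^{|J|}}{J!} \, \xi^J (\zb - w)^J
= e^{-\mu \, \xi \cdot (\zb - w)} \, .
\]
Sums and integrals may be interchanged here, since in each degree in the $z_a$
only finitely many terms occur. The remaining factor $(\zb - w)^j$ combines with
$e_j \hook {}$ to give
\[
(\zb - w) \hook \omega(z_2, \ldots, z_r) = \omega(\zb, z_2, \ldots, z_r) \, ,
\]
because $w$ is a linear combination of $z_2, \ldots, z_r$. Therefore
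\begin{align*}
\Theta_{q+1}
& = r \, \Bigl\langle \int_0^1 \! \int_{\Sigma_q} (1-\mu)^q \,
e^{-\xi \cdot (\mu \zb + (1-\mu) w)} \, d\lambda \, d\mu \;
\omega(\zb, z_2, \ldots, z_r) \Bigr\rangle_r \\
& = r \, \langle \sigma(\zb, z_2, \ldots, z_r) \rangle_r \, ,
\end{align*}
as $(\mu, \lambda) \mapsto (\mu, (1-\mu)\lambda)$ parametrizes $\Sigma_r$ as a
cone over $\Sigma_q$, with Jacobian $(1-\mu)^q$.

Finally, for $a>1$, interchanging $z_1$ and $z_a$ fixes $\zb$ and turns the
$a$-th term on the left of~(\ref{subdiv}) into minus the first term. All $r$
terms therefore define the same form, and so
$\Theta_{q+1} = \langle \sigma(z_1, \ldots, z_r) \rangle_r$. \qed

\textbf{Theorem 5.2}\\
\textit{For a homogeneous Lagrangian of any order, and for $0 \leq q \leq m-1$,}
\[
i_j \Theta_{q+1} = e_j \hook \Theta_q \qquad \textit{and} \qquad
\Theta_q = \frac{1}{m-q} \, \iT \Theta_{q+1} \, .
\]
\textbf{Proof}\\
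By Theorem~5.1, Lemma~4.2 and~(\ref{bary}),
\[
i_j \Theta_{q+1} = i_j \langle \sigma(z_1, \ldots, z_{q+1}) \rangle_{q+1}
= \langle e_j \hook \sigma(z_1, \ldots, z_q) \rangle_q = e_j \hook \Theta_q \, .
\]
The second formula follows because $dt^j \wedge (e_j \hook \eta) = (m-q) \eta$
for $\eta \in \bigwedge^{m-q} \R^{m*}$. \qed

With Lemma~3.1 we obtain the closure property.

\textbf{Corollary 5.3}\\
\textit{A homogeneous Lagrangian, of any order and in any number $m$ of
independent variables, is null if and only if $d\Theta_m = 0$.} \qed

\section{Discussion}

The main theorem of~\cite{SC} is the case $q=1$ of the second formula in
Theorem~5.2, and the conjecture stated there is Corollary~5.3. When $q=1$ the
geometry of the proof lies in a plane. The form $\Theta_1$ corresponds to a
segment from the origin. The operator $Pd$ joins the segment $[0, z_2]$ to the
midpoint of $[z_1, z_2]$, giving half of the triangle $[0, z_1, z_2]$, and
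skew-symmetry supplies the other half. Contraction collapses the triangle onto a
segment in two ways, with weights $\lambda_0$ and $\lambda_1$ whose sum is $1$.

The first formula of Theorem~5.2 is stronger than the recovery formula, which is
its trace. Iterating it gives $i_1 \cdots i_m \Theta_m = L$. The pull-back of
$\Theta_m$ by a prolonged immersion is therefore $(-1)^{m(m-1)/2} L \, d^m t$,
so that up to this sign the fundamental form defines the same action as the
Lagrangian.

Theorem~5.1 also makes the forms explicit. Write $D^I$ for $D_f$ with $f = z^I$.
Expanding the exponential and using
$\int_{\Sigma_q} \lambda_1^{p_1} \cdots \lambda_q^{p_q} \, d\lambda
= p_1! \cdots p_q! / (p_1 + \cdots + p_q + q)!$, we find that
\begin{multline*}
\Theta_q = \frac{1}{q!} \sum_{I_1, \ldots, I_q}
\frac{(-1)^{|I|}}{(|I|+q)!} \,
\frac{|I_1|! \cdots |I_q|!}{I_1! \cdots I_q!} \\
\times d_I D^{I_1 + 1_{j_1}} \cdots D^{I_q + 1_{j_q}} L
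\otimes \omega(e_{j_1}, \ldots, e_{j_q}) \, ,
\end{multline*}
where $I = I_1 + \cdots + I_q$ and the indices $j_a$ are summed. For a Lagrangian
of order $k \geq 1$, only the terms with every $|I_a| \leq k-1$ survive. Hence
$\Theta_q$ has order at most $k + q(k-1)$. For $q=1$ this is the usual order
$2k-1$ of the Hilbert forms, and for the fundamental form it is a bound linear in
the number of independent variables.

\end{document}
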